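\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\im}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1.\ }}

\title{\bf A Ward correspondence for instantons on the six-sphere,\\ on nearly K\"ahler six-manifolds and on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
To every strict nearly K\"ahler six-manifold we associate a nine-dimensional complex space with cusps, obtained by pinching its space of complex null geodesics. We prove that Hermitian Yang-Mills connections are equivalent to holomorphic vector bundles on this space which are trivial on a family of quadrics, with a reality structure in the unitary case. No connection, curvature equation or stability condition remains on the twistor side. For $S^6$ the space is built from the isotropic Grassmannian $\OG(2,8)$, and the cusps lie along the fixed loci of two triality involutions. With a ringed space in place of a complex space, the correspondence also holds on real-analytic K\"ahler manifolds of any complex dimension $n\ge2$.
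\end{abstract}

\section{Introduction and summary}

In four dimensions the Penrose-Ward transform removes the instanton equations altogether. Their solutions become holomorphic bundles on twistor space, subject only to open conditions and a reality structure~\cite{Ward}. In six dimensions the natural instanton equations are the Hermitian Yang-Mills (HYM) equations, on K\"ahler manifolds~\cite{DUY} as well as on nearly K\"ahler ones~\cite{Bryant}. On $S^6=G_2/\mathrm{SU}(3)$ they describe conical $G_2$-instantons~\cite{Tian}.

Lechtenfeld and Popov~\cite{LP} showed that a connection on $S^6$ is an instanton precisely when its pull-back to $\Zc=G_2/\mathrm U(2)$ is flat along a certain distribution. That distribution is not integrable, so their twistor data still consist of a connection obeying a curvature equation. They asked what happens on the other homogeneous nearly K\"ahler spaces. With Ivanova and Torm\"ahlen they then treated the K\"ahler manifold $\C P^3$, where the transform leads to the HYM equations again, now on twistor space~\cite{ILPT}. As stressed there, neither construction parametrizes instantons by unconstrained holomorphic data.

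The aim of this paper is to give such a parametrization. Let $X$ have dimension $2n$, and let
\begin{equation}
\pi:\ N\longrightarrow X
\end{equation}
be the bundle of complex null directions, whose fibres are quadrics $Q_x$. It is a CR submanifold of the \emph{ambitwistor space} $Y$ of complex null geodesics, which we regard as a germ along $N$. Geodesics of type $(0,1)$ and $(1,0)$ form submanifolds $Y_+$ and $Y_-$. We shall define a sheaf of subrings $\Oc'\subset\Oc_Y$ which differs from $\Oc_Y$ only along $Y_\pm$ and depends only on the geometry of $X$. Write $Y'=(Y,\Oc')$. Our results are the following.

\medskip\noindent
(i) On every strict nearly K\"ahler six-manifold, $Y'$ is a reduced complex space. HYM connections correspond bijectively to holomorphic bundles on $Y'$ which are trivial on all $Q_x$, and unitary ones to such bundles with a positive Hermitian structure. This covers the four homogeneous spaces as well as inhomogeneous ones such as those of~\cite{FH}.

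\smallskip\noindent
(ii) The same holds on every real-analytic K\"ahler manifold with $n\ge2$, for instance on $\C P^3$ and on Calabi-Yau manifolds. Here $Y'$ is only claimed to be a ringed space.

\smallskip\noindent
(iii) For $S^6$, the instanton equations say that two triality involutions of $\OG(2,8)$ lift to the twistor bundle, to first order along their fixed loci.

\smallskip\noindent
(iv) The infinitesimal deformations of an instanton form the first cohomology of the endomorphism sheaf of its twistor bundle.

\medskip
The transform of an \emph{arbitrary} connection into a bundle on $Y$ is due to Isenberg, Yasskin and Green and to Witten~\cite{IYGW}; for curved spaces see~\cite{LeBrun}. In that theory the four-dimensional Yang-Mills equations appear as the condition for extending the bundle to a thickening of $Y$. CR structures on bundles of null directions go back to LeBrun and Rossi~\cite{CR} and were used in gauge theory by Mason and Skinner~\cite{MS}. Pinching is a standard operation in algebraic geometry~\cite{Ferrand}. What is new here is the sheaf $\Oc'$, and the fact that descent to it is equivalent to the HYM equations. Since $Y'$ is not compact, we do not obtain an algebraic classification of ADHM type.

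\section{Nearly K\"ahler structures and instantons}

\noindent{\bf Canonical connection.\ }
Let $(X,g,J)$ be a connected nearly K\"ahler manifold of dimension $2n\ge4$, possibly K\"ahler, with fundamental form $\omega$. All tensors are extended complex-linearly to $T_\C X=T^{1,0}\oplus T^{0,1}$. Let $T$ and $R$ be the torsion and curvature of the canonical Hermitian connection $\Gamma$. We use two standard facts~\cite{Gray}. The tensor $g(T(a,b),c)$ is a $\Gamma$-parallel three-form of type $(3,0)+(0,3)$, and $R$ is of type $(1,1)$. In particular $\Gamma$ has the same geodesics as $g$, and
\begin{equation}\label{bracket}
[b,b']^{1,0}=-T(b,b')\qquad\text{for sections }b,b'\text{ of }T^{0,1}.
\end{equation}

We are mainly interested in two classes, neither assumed compact:

\smallskip
(S) $n=3$ and $T\neq0$, the strict nearly K\"ahler six-manifolds;

(K) $T=0$ and $g$ is real-analytic, with $n\ge2$ arbitrary.

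\smallskip\noindent
In class (S), $g$ and $J$ are automatically real-analytic~\cite[Prop.~2.7]{LS}. There is a nowhere vanishing $(3,0)$-form $\Omega$ with $\diff\Omega=2\rho\,\omega\wedge\omega$ for a constant $\rho\ne0$, and the torsion form is a nonzero multiple of $\mathrm{Re}\,\Omega$. Hence, for $0\ne w\in T^{0,1}$, we have isomorphisms
\begin{equation}\label{iso}
T:\ \Lambda^2T^{0,1}\to T^{1,0}\qquad\text{and}\qquad
T(\cdot,w):\ T^{0,1}/\C w\to\{u\in T^{1,0}\mid g(u,w)=0\}.
\end{equation}
From now on $X$ is analytic, by which we always mean real-analytic.

\head{Hermitian Yang-Mills equations}
A connection $\nabla$ with curvature $F$ on a complex vector bundle $E\to X$ is called HYM if
\begin{equation}\label{HYM}
F^{0,2}=0,\qquad F^{2,0}=0,\qquad \omega\lrcorner\,F=0 .
\end{equation}
An \emph{instanton} is a smooth HYM connection preserving a given Hermitian metric on $E$. In class (S) the first equation implies the third. Indeed, it says $\Omega\wedge F=0$, and differentiating gives $\omega\wedge\omega\wedge F=0$ by the Bianchi identity.

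Nothing is lost by studying instantons in the analytic category. Let $\zeta\ne0$ be a real covector and $a$ a complex one. If $\zeta\wedge a$ has type $(1,1)$, then $a=\lambda\zeta^{1,0}+\mu\zeta^{0,1}$. If it is also primitive, then $\lambda=\mu$, and $g(\zeta,a)=0$ then forces $a=0$. So in a local Coulomb gauge, (\ref{HYM}) is a semilinear first-order system with injective symbol. Applying the adjoint of its linear part gives an elliptic system with analytic coefficients, whose smooth solutions are analytic~\cite{reg}. Parallel maps between analytic connections are analytic for the same reason. Thus every instanton bundle has a canonical analytic structure.

\head{Absence of twistor surfaces}
Ward's transform rests on complex surfaces along which all instantons are flat. The complexified six-sphere contains no such surface, even locally. To see this, take the instanton $\Gamma$. By \cite[(2.9)]{LP}, its curvature annihilates a bivector $P$ only if $P=P^{2,0}+P^{0,2}+c\,\omega$. Sorting the decomposability condition $P\wedge P=0$ by type gives
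\[
c\,\omega\wedge P^{2,0}=0\qquad\text{and}\qquad 2P^{2,0}\wedge P^{0,2}+c^2\,\omega\wedge\omega=0 .
\]
If $c\neq0$, the first equation gives $P^{2,0}=0$, contradicting the second. So $c=0$ and one of $P^{2,0},P^{0,2}$ vanishes. The surface would be tangent to $T^{0,1}$ or to $T^{1,0}$, which (\ref{bracket}) and (\ref{iso}) forbid. We therefore work with curves. Every connection is flat along them, and the field equations will be stored in the structure sheaf.

\section{Ambitwistor spaces and their pinching}

\noindent{\bf Null directions.\ }
Let $N$ be the bundle of lines $[v]\subset T_\C X$ with $g(v,v)=0$. Its fibres $Q_x$ are smooth quadrics of dimension $2n-2\ge2$, so
\begin{equation}\label{quadric}
H^0(Q_x,\Oc)=\C,\qquad H^1(Q_x,\Oc)=0,\qquad H^0(Q_x,\Oc(1))=T^*_{\C,x}X .
\end{equation}
Denote by $\Rc(k)$ the sheaf on $N$ of analytic functions of $(x,v)$ which are holomorphic and homogeneous of degree $k$ in $v$, and put $\Rc=\Rc(0)$. Letting $x$ become complex embeds $N$ in a complex manifold $N^\C$ of dimension $4n-2$, whose structure sheaf restricts to $\Rc$.

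Let $(E,\nabla)$ be any analytic bundle with connection. Sections of $\pi^*E$ will always have coefficients in $\Rc$ or $\Rc(k)$. For $a\in T_\C X$, let $\partial_a$ be the derivative with respect to $v$ in the direction $a$. Let $D_a$ be the covariant derivative along the $\Gamma$-horizontal lift of $a$. Tensor indices are differentiated with $\Gamma$, so that $v,g,J$ and $T$ are constant for $D$. On sections of $\pi^*E$, the Ricci identities read
\begin{equation}\label{ricci}
[D_a,D_b]=F(a,b)-D_{T(a,b)}-\partial_{R(a,b)v}\ ,\qquad [D_a,\partial_b]=0 .
\end{equation}
The geodesic spray $G=D_v$ is tangent to the null cone. We put
\begin{equation}
\Oc=\ker\bigl(G:\Rc\to\Rc(1)\bigr),\qquad \Ec=\ker\bigl(G:\pi^*E\to\pi^*E\otimes\Rc(1)\bigr).
\end{equation}

Near any point of $N$ there are holomorphic coordinates $(t,\zeta^1,\dots,\zeta^{4n-3})$ on $N^\C$ in which $G$ is a nonzero multiple of $\partial/\partial t$. Then $\Oc$ consists of the holomorphic functions of $\zeta$. Solving a linear ordinary differential equation in $t$ shows that $\Ec$ is locally free over $\Oc$ and that $\Ec\otimes_\Oc\Rc=\pi^*E$.

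A null line contains no nonzero real vector, so $\zeta$ embeds $N$ locally as a generic CR submanifold of $\C^{4n-3}$. An analytic CR manifold has a generic embedding in a complex manifold, unique as a germ~\cite{AF}. This germ is the ambitwistor space $Y$, and $\Oc=\Oc_Y|_N$. Locally free $\Oc$-modules are the germs along $N$ of holomorphic vector bundles on $Y$.

\head{Geodesics of pure type}
Write $v=u+w$ with $u\in T^{1,0}$ and $w\in T^{0,1}$. The null cone is $g(u,w)=0$, and $N$ contains two disjoint $\C P^{n-1}$-bundles
\begin{equation}
\Zc_+=\{u=0\},\qquad \Zc_-=\{w=0\}.
\end{equation}
For $S^6$ each is a copy of $G_2/\mathrm U(2)$. Since $G$ is tangent to $\Zc_\pm$, they determine complex submanifolds $Y_\pm\subset Y$ of codimension $n-1$. We describe all constructions along $\Zc_+$. Along $\Zc_-$ one exchanges the two types.

Let $\Oc_+$ be the sheaf of $G$-invariant functions on $\Zc_+$, which is the structure sheaf of $Y_+$. The $G$-invariant sections of $B=\pi^*T^{0,1}/\C w$ over $\Zc_+$ form a locally free $\Oc_+$-module $\Bc$ of rank $n-1$. Consider the operators
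\begin{equation}\label{xi}
\xi_b=D_b+\partial_{T(b,v)} .
\end{equation}
They are tangent to the null cone because $g(T(b,v),v)=0$, and $\xi_v=G$. We have $[G,\partial_{T(b,v)}]=-D_{T(b,v)}$, which cancels the torsion term in (\ref{ricci}). Therefore $[G,\xi_b]=F(v,b)-\partial_{R(v,b)v}$. Since $R^{0,2}=0$, this gives the basic identity
\begin{equation}\label{key}
G(\xi_bs)=F(w,b)\,s\qquad\text{on }\Zc_+,\quad\text{for } s\in\Ec,\ b\in\Bc .
\end{equation}
Both sides depend on $b$ only modulo $w$. For the trivial connection, (\ref{key}) says that $\xi_b$ is a derivation $\Oc\to\Oc_+$, that is, a holomorphic section of $TY|_{Y_+}$.

\head{Pinching in the strict case}
For $X$ of class (S) we define
\begin{equation}\label{defS}
\Ec'=\bigl\{s\in\Ec\ \big|\ \xi_bs=0\text{ on }\Zc_+\text{ for }b\in T^{0,1},\ \ \xi_bs=0\text{ on }\Zc_-\text{ for }b\in T^{1,0}\bigr\}.
\end{equation}
The trivial line bundle gives a sheaf of subrings $\Oc'\subset\Oc$, and $\Ec'$ is an $\Oc'$-module.

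The normal space of $\Zc_+$ is $\{u\mid g(u,w)=0\}$, and the normal component of $\xi_b$ is $T(b,w)$. By (\ref{iso}), the $\xi_b$ span a holomorphic complement $H_+$ to $TY_+$ in $TY|_{Y_+}$. Take a frame $b_1,b_2$ of $\Bc$ and coordinates $(z^1,\dots,z^7,y^1,y^2)$ on $Y$ with $Y_+=\{y=0\}$. After a $z$-dependent linear change of $y$ and a shift of $z$ linear in $y$, we have $\xi_{b_j}=\partial/\partial y^j$ along $Y_+$. The stalk of $\Oc'$ is then
\begin{equation}\label{cusp}
\C\{z\}\oplus(y^1,y^2)^2\ \subset\ \C\{z,y\}.
\end{equation}
This is the local ring of $\C^7\times\Sigma$, where $\Sigma$ is the image of $\C^2$ under the seven monomials of degrees two and three. The surface $\Sigma$ is the two-dimensional analogue of the ordinary cusp. Thus $Y'=(Y,\Oc')$ is a reduced complex space, and $Y\to Y'$ is its normalization.

\head{Pinching in the K\"ahler case}
In class (K) the $\xi_b$ are tangent to $Y_+$, and the trace equation in (\ref{HYM}) is independent of the others. A second-order condition is needed. Choose dual frames $e_\alpha$ of $T^{1,0}$ and $e^\alpha$ of $T^{0,1}$, write $u=u^\alpha e_\alpha$ and $w=w_\alpha e^\alpha$, and abbreviate $D_\alpha=D_{e_\alpha}$, $D^\alpha=D_{e^\alpha}$. Near $\Zc_+$ expand $s\in\Ec$ as
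\begin{equation}
s=s_0(x,w)+u^\alpha s_\alpha(x,w)+O(|u|^2).
\end{equation}
Because $u^\alpha w_\alpha=0$, the coefficient $s_\alpha$ is determined only up to adding $\phi\,w_\alpha$. The first two orders of $Gs=0$ are
\begin{equation}\label{orders}
D_ws_0=0,\qquad D_ws_\alpha+D_\alpha s_0=\chi\,w_\alpha
\end{equation}
for a unique $\chi$. Adding $\phi\,w_\alpha$ to $s_\alpha$ adds $D_w\phi$ to both $\chi$ and $D^\alpha s_\alpha$. Hence
\begin{equation}
\delta s=D^\alpha s_\alpha-\chi
\end{equation}
is well defined on $\Zc_+$. It is homogeneous of degree $-1$ in $w$. We define $\Ec'\subset\Ec$ by the conditions
\begin{equation}\label{defK}
\text{(a)}\quad s_0\text{ is locally independent of }w,\qquad\qquad\text{(b)}\quad\delta s=0,
\end{equation}
together with their counterparts on $\Zc_-$. Again $\Oc'$ is the case of the trivial line bundle.

Under (a), the first equation in (\ref{orders}) gives $D^\alpha s_0=0$. So if $f\in\Oc$ and $s\in\Ec$ both satisfy (a), then
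\begin{equation}\label{leib}
\delta(fs)=(\delta f)\,s_0+f_0\,\delta s .
\end{equation}
Therefore $\Oc'$ is a sheaf of local rings and $\Ec'$ is an $\Oc'$-module.

Suppose now that $F^{0,2}=0$ and that $s$ satisfies (a). Since $T=0$ and $R^{0,2}=0$, the operators $D_w$ and $D^\alpha$ commute. From (\ref{orders}) we obtain
\begin{equation}\label{keyK}
D_w\delta s=D^\alpha(\chi w_\alpha-D_\alpha s_0)-D_w\chi=-D^\alpha D_\alpha s_0=F(e_\alpha,e^\alpha)\,s_0 .
\end{equation}
The endomorphism $F(e_\alpha,e^\alpha)$ is a nonzero constant multiple of $\omega\lrcorner\,F$.

We also need the following local solvability:
\begin{equation}\label{solve}
\begin{gathered}
\text{if a germ $m$ on $\Zc_+$ has degree $-1$ and $D_wm=0$,}\\
\text{then $m=\delta f$ for some $f\in\Oc$ with $f_0=0$.}
\end{gathered}
\end{equation}
To prove it, take holomorphic coordinates $x^\alpha$ on $X$ and a K\"ahler potential $K$ with $g_{\alpha\bar\beta}=\partial_\alpha\partial_{\bar\beta}K$. Put $e_\alpha=\partial/\partial x^\alpha$ and $p_\alpha=\partial K/\partial x^\alpha$. Then $(x^\alpha,p_\alpha)$ are coordinates on the complexification of $X$, and $e^\alpha=\partial/\partial p_\alpha$. Both frames are parallel along $T^{0,1}$, so $D^\alpha$ acts on components as $\partial/\partial p_\alpha$.

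Say $w_1\ne0$. Then $m$ is a function of $x^\alpha$, $w_\alpha$ and $q_j=p_j-p_1w_j/w_1$ for $2\le j\le n$. Let $M$ be an antiderivative of $m$ in $q_n$, again of degree $-1$. The function $k=u^nM$, where $u^n$ is the last component of $u$, has degree zero. It vanishes on $\Zc_+$ and satisfies $Gk=O(|u|^2)$. In coordinates $(t,z,y)$ with $G\propto\partial/\partial t$ and $Y_+=\{y=0\}$, this means $k=y^jc_j(z)+O(|y|^2)$. Take $f=y^jc_j(z)\in\Oc$. Then $f_0=0$, $f_n=M$, the other $f_\alpha$ vanish, and $\chi=0$. Hence $\delta f=\partial M/\partial p_n=m$.

\head{The six-sphere and triality}
On $S^6\subset\R^7$ we have $J_xa=x\times a$, where the cross product is given by the $G_2$ form $\varphi(a,b,c)=(a\times b)\cdot c$. The complex null geodesics are the lines $x+tv$ in the quadric $x\cdot x=1$. Such a line is determined by the isotropic plane
\begin{equation}
\Xi=(x+\im e_0)\wedge v\ \in\ \Lambda^2(\C e_0\oplus\C^7)=\mathfrak{so}(8,\C).
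\end{equation}
These planes fill an open subset of $\OG(2,8)$, the projectivized minimal nilpotent orbit. A null line has at most one real point. So $N$ embeds in $\OG(2,8)$, and $Y$ is the germ of $\OG(2,8)$ along $N$.

Write a general element of $\mathfrak{so}(8,\C)$ as $\Xi=\gamma+\frac13\,p\lrcorner\,\varphi+\im e_0\wedge v$ with $\gamma\in\mathfrak g_2^\C$, and put $u=\frac12(v-\im p)$ and $w=\frac12(v+\im p)$. For a null geodesic $p=x\times v$, so $u$ and $w$ keep their previous meaning. The invariant quadratic form is
\begin{equation}
\Xi\cdot\Xi=\gamma\cdot\gamma+\tfrac13\,p\cdot p-v\cdot v=\gamma\cdot\gamma-\tfrac43\,(u\cdot u+u\cdot w+w\cdot w).
\end{equation}

The triality group $S_3\subset\mathrm{Aut}\,\mathfrak{so}(8,\C)$ fixes $\mathfrak g_2^\C$ and acts on its complement $\C^7\otimes\C^2$ through the irreducible representation on $\C^2$~\cite{Cartan}. It contains the involution $\sigma_0:(u,w)\mapsto(-w,-u)$ induced by $e_0\mapsto-e_0$. The group $\mathrm O(2,\C)$ has only two elements of order three, so these properties determine the action. It is generated by
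\begin{equation}\label{sigma}
\sigma_+(\gamma,u,w)=(\gamma,-u,u+w),\qquad \sigma_-(\gamma,u,w)=(\gamma,u+w,-w).
\end{equation}
Indeed, these maps preserve the quadratic form, $\sigma_+\sigma_-$ has order three, and $\sigma_+\sigma_-\sigma_+=\sigma_0$. The fixed locus of $\sigma_0$ in $\OG(2,8)$ is $\{v=0\}=\OG(2,7)$. By conjugation, those of $\sigma_+$ and $\sigma_-$ are the copies $\{u=0\}$ and $\{w=0\}$ of $\OG(2,7)$. Near $N$ they are $Y_+$ and $Y_-$.

We claim that $H_\pm$ is the $(-1)$-eigenbundle of $\sigma_\pm$. On $T^{0,1}\subset\C^7$ the connection $\Gamma$ is the projection of the ambient derivative. Differentiating $x\times w=-\im w$ along $b\in T^{0,1}$ shows that the remaining part of the ambient derivative of $w$ is $\frac{\im}2\,b\times w$. Put $c=w\times b\in T^{1,0}$. Then (\ref{bracket}) gives $T(b,w)=\im c$, so along $\xi_b$ we have $\dot x=b$ and $\dot v=\frac{\im}2c$. Consequently
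\begin{equation}
\dot\Xi=b\wedge w+\tfrac{\im}2\,x\wedge c+\im e_0\wedge\dot v=-\tfrac12\,c\lrcorner\,\varphi+\im e_0\wedge\dot v .
\end{equation}
Here we used $c\lrcorner\,\varphi=2\,w\wedge b-\im\,x\wedge c$, which is checked in a unitary frame with $e^1\times e^2=\sqrt2\,e_3$ and cyclically. Thus $\dot p=-\frac32c$ and $(\dot\gamma,\dot u,\dot w)=(0,\im c,-\frac{\im}2c)$. By (\ref{sigma}), $\sigma_+$ reverses this vector. Both bundles have rank two, so the claim follows for $H_+$, and by complex conjugation for $H_-$.

In other words, $\Oc'$ consists of the holomorphic functions which are $\sigma_\pm$-invariant to first order along $Y_\pm$.

\section{Twistor description of instanton bundles}

\noindent{\bf Arbitrary connections.\ }
A locally free module over $\Oc$ or $\Oc'$, always of finite rank, is called \emph{$X$-trivial} if the holomorphic bundle it induces on every $Q_x$ is trivial. We first recall, with proof, the ambitwistor transform~\cite{IYGW,LeBrun}: the functor $(E,\nabla)\mapsto\Ec$ is an equivalence from analytic bundles with connection to $X$-trivial locally free $\Oc$-modules.

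Given such a module $\Ec$, the sheaf $\Ec\otimes_\Oc\Rc$ extends to a holomorphic bundle near the compact fibre $Q_x\subset N^\C$. Since $H^1(Q_x,\Oc)=0$, a trivialization on $Q_x$ extends to the neighbouring fibres by the base change theorem~\cite{BS}. Hence $\Ec\otimes_\Oc\Rc=\pi^*E$ for an analytic bundle $E$ on $X$. The operator $1\otimes G$ is well defined on this sheaf. By (\ref{quadric}) it sends a local section $\epsilon$ of $E$ to an expression linear in $v$, which we call $\nabla_v\epsilon$. The Leibniz rule for $G$ makes $\nabla$ a connection, and its transform is $\Ec$.

A morphism of two such modules gives a map $\pi^*E_1\to\pi^*E_2$. This map is constant on the fibres and commutes with $G$, so it comes from a unique parallel map $E_1\to E_2$. This proves the equivalence.

\head{Holomorphic partial connections}
A \emph{holomorphic partial connection} on $\Ec$ along $Y_+$ is a family of maps $\eta_b:\Ec\to\Ec\otimes_\Oc\Oc_+$, defined along all of $\Zc_+$ and $\Oc_+$-linear in $b\in\Bc$, such that $\eta_b(fs)=(\xi_bf)s+f\eta_bs$. No flatness is required. On any analytic nearly K\"ahler manifold we have
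\begin{equation}\label{crit}
F^{0,2}=0\quad\Longleftrightarrow\quad\Ec\text{ admits a holomorphic partial connection along }Y_+,
\end{equation}
and in that case $\eta_b=\xi_b$ is the only one.

If $F^{0,2}=0$, then $\xi_bs$ is $G$-invariant by (\ref{key}), so we may take $\eta_b=\xi_b$. Conversely, let $\eta$ be given. The difference $\xi_bs-\eta_bs$ is linear over functions in both $b$ and $s$. It is therefore a fibrewise holomorphic section of $B^*\otimes\pi^*\End E$ over $\Zc_+$. On the fibre over $x$ it is a holomorphic map
\[
\mu:\ \C P^{n-1}\to\mathrm{Hom}(T^{0,1}_x,\End E_x)\qquad\text{with}\qquad\mu([w])\,w=0 .
\]
Such a map is constant, hence zero. So $\xi_bs=\eta_bs$ is $G$-invariant, and (\ref{key}) gives $F(w,b)=0$ for all $w$ and $b$.

For $S^6$, the equation $F(w,b)=0$ is the partial flatness condition of~\cite{LP}. In (\ref{crit}) it has become a property of the holomorphic bundle alone.

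\head{Descent in the strict case}
Let $X$ be of class (S) and let $\nabla$ be HYM. Near a point of $\Zc_+$ take a frame $s$ of $\Ec$, written as a row, and coordinates as in (\ref{cusp}). By (\ref{key}), $\xi_{b_j}s=s\,m_j(z)$ on $\Zc_+$ with holomorphic matrices $m_j$. Then
\begin{equation}
s'=s\,\bigl(1-y^jm_j(z)\bigr)
\end{equation}
is a frame of $\Ec$ lying in $\Ec'$. A section $s'f$ lies in $\Ec'$ exactly when the column $f$ has entries in $\Oc'$. The same holds along $\Zc_-$, and elsewhere there is no condition. Thus $\Ec'$ is locally free over $\Oc'$, and $\Ec'\otimes_{\Oc'}\Oc=\Ec$.

Conversely, let $\Vc$ be any $X$-trivial locally free $\Oc'$-module. Then $\Ec=\Vc\otimes_{\Oc'}\Oc$ is the transform of some $(E,\nabla)$. The derivations $\xi_b$ are $\Oc'$-linear, so $1\otimes\xi_b$ is a holomorphic partial connection along $Y_+$, and likewise along $Y_-$. By (\ref{crit}), $F^{0,2}=0=F^{2,0}$, so $\nabla$ is HYM. By uniqueness, these partial connections are the operators in (\ref{defS}). Their common kernel is $\Vc$, whence $\Vc=\Ec'$.

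\head{Descent in the K\"ahler case}
Let $X$ be of class (K) and let $\nabla$ be HYM. Since $F^{0,2}=0$, the Frobenius theorem on the complexification gives a local analytic frame $\epsilon$ of $E$ with $D^\alpha\epsilon=0$. On $\Zc_+$ this is a frame of $\Ec\otimes\Oc_+$. Extend it locally to a frame $s$ of $\Ec$, so that $s_0=\epsilon$.

Write $\delta s=\epsilon\,m$. Since $\omega\lrcorner\,F=0$, equation (\ref{keyK}) gives $D_wm=0$. By (\ref{solve}) there is a matrix $f$ over $\Oc$ with $f_0=0$ and $\delta f=m$. By (\ref{leib}), the frame $s'=s(1-f)$ satisfies (\ref{defK}), and a section of $\Ec$ lies in $\Ec'$ exactly when its coefficients in this frame lie in $\Oc'$. The same argument applies along $\Zc_-$. Again $\Ec'$ is locally free and $\Ec'\otimes_{\Oc'}\Oc=\Ec$.

Conversely, let $\Vc$ be an $X$-trivial locally free $\Oc'$-module, and let $\Vc\otimes_{\Oc'}\Oc$ be the transform of $(E,\nabla)$. Two local frames $s$ of $\Vc$ differ by a matrix over $\Oc'$. So, with $\diff_w$ the differential along the fibres of $\Zc_+$, the expression $(\diff_ws_0)\,s_0^{-1}$ does not depend on the frame. On each fibre $\C P^{n-1}$ it is a global holomorphic one-form with values in $\End E_x$, hence zero. Thus $s$ satisfies (a), so $D^\alpha s_0=0$. As $s_0$ is a frame, $F^{0,2}=0$.

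By (\ref{leib}), $(\delta s)\,s_0^{-1}$ is now also independent of the frame. It has degree $-1$ on each fibre, so it vanishes too. Thus $s$ satisfies (b), and (\ref{keyK}) gives $\omega\lrcorner\,F=0$. The same reasoning on $\Zc_-$ gives $F^{2,0}=0$. Hence $\nabla$ is HYM and the frames of $\Vc$ lie in $\Ec'$, so $\Vc=\Ec'$.

\head{Reality structure}
The map $\tau[v]=[\bar v]$ exchanges $\Zc_+$ and $\Zc_-$, and $f\mapsto f^*=\overline{f\circ\tau}$ preserves $\Rc$, $\Oc$ and $\Oc'$. A \emph{Hermitian structure} on $\Ec'$ is a biadditive pairing $h:\Ec'(U)\times\Ec'(\tau U)\to\Oc'(U)$, compatible with restriction, such that
\begin{equation}
h(fs,s')=f\,h(s,s'),\qquad h(s',s)=h(s,s')^* .
\end{equation}
Hermitian structures on $\Ec$ are defined in the same way with $\Oc$ in place of $\Oc'$.

Extend $h$ to coefficients in $\Rc$. Its value on two sections of $E$ is holomorphic on each $Q_x$ and so is constant there. Hence
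\begin{equation}\label{herm}
h(s,s')(v)=\langle s(v),s'(\bar v)\rangle
\end{equation}
for an analytic Hermitian form $\langle\,,\rangle$ on $E$. We call $h$ \emph{positive} if this form is positive definite on each space $E_x$ of holomorphic sections over $Q_x$.

Applying $G$ to (\ref{herm}) gives $\nabla_v\langle\,,\rangle=0$ for all null $v$. Null vectors span $T_\C X$, so the form is parallel. Conversely, if it is parallel, the Leibniz rules for $G$, $\xi_b$ and $\delta$ show that (\ref{herm}) takes values in $\Oc$ on $\Ec$ and in $\Oc'$ on $\Ec'$. Positive Hermitian structures are thus the same as Hermitian metrics on $E$ preserved by $\nabla$.

\head{Correspondence of bundles}
It remains to compare morphisms. A parallel map $E_1\to E_2$ sends $\Ec_1'$ to $\Ec_2'$. An $\Oc'$-linear map $\Ec'_1\to\Ec'_2$ extends uniquely to $\Ec_1\to\Ec_2$ and so comes from a unique parallel map. For the diagram
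\begin{equation}
\begin{CD}
N@>>>Y@>>>Y'\\
@V{\pi}VV @. @.\\
X @. @.
\end{CD}
\end{equation}
we have therefore proved our main result.

\medskip\noindent{\bf Theorem.}
{\it Let $X$ be a strict nearly K\"ahler six-manifold or a real-analytic K\"ahler manifold of complex dimension at least two. Then $(E,\nabla)\mapsto\Ec'$ is an equivalence from the category of analytic HYM bundles on $X$, with parallel maps, to the category of $X$-trivial locally free $\Oc'$-modules. It induces a bijection between

\smallskip
{\rm(i)} gauge equivalence classes of smooth instantons of rank $r$ on $X$, and

{\rm(ii)} isomorphism classes of $X$-trivial locally free $\Oc'$-modules of rank $r$ with a positive Hermitian structure.

\smallskip\noindent
In the strict case, these modules are germs along $N$ of holomorphic vector bundles on the reduced complex space $Y'$.}

\medskip
As in four dimensions, triviality on a fibre and positivity are open conditions. For compact $X$ of class (K), the transition matrices of a module in (ii) restrict on $\Zc_+$ to those of a holomorphic bundle on $X$. By the theorem of Donaldson, Uhlenbeck and Yau~\cite{DUY}, the bundles so obtained are exactly the polystable ones of degree zero. Polystability, which had to be imposed in~\cite{ILPT}, is here a consequence.

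\head{Instantons on $S^6$}
Near $Y_+$ choose coordinates in which $\sigma_+(z,y)=(z,-y)$. We showed that the $\partial/\partial y^j$ then span $H_+$, so they equal $\xi_{b_j}$ for a frame $b_j$ of $\Bc$. The formula
\begin{equation}
\hat\sigma_+s=s-2y^j\eta_{b_j}s\quad\text{modulo }(y^1,y^2)^2
\end{equation}
identifies holomorphic partial connections with lifts of $\sigma_+$ to $\Ec$, over the first infinitesimal neighbourhood of $Y_+$, which are the identity on $Y_+$. Together with (\ref{crit}) this gives the following.

\medskip\noindent{\bf Corollary.}
{\it Instantons on $S^6$ correspond bijectively to germs along $N$ of $S^6$-trivial holomorphic bundles on $\OG(2,8)$, with a positive Hermitian structure, to which $\sigma_+$ and $\sigma_-$ lift in this sense. The lifts are unique.}

\head{Bundles on the reduced twistor space}
By (\ref{bracket}) and (\ref{iso}), the distribution used in~\cite{LP} fails to be integrable on every manifold of class (S). The CR structure which $\Zc_\pm$ inherits from $Y_\pm$ is always integrable.\footnote{For $S^6$, in the notation of~\cite{LP}, the CR structure of $\Zc_-$ is spanned by $L_{\bar3},L_{\bar4},L_{\bar5}$. The distribution used there is spanned by $L_{\bar1},L_{\bar2},L_{\bar4},L_{\bar5}$.} It solves half of the instanton equations.

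Repeat the first argument of this section with $\C P^2$ in place of $Q_x$. It shows that fibrewise trivial locally free $\Oc_+$-modules are equivalent to analytic bundles $E$ with a partial connection along $T^{0,1}$. Extend the latter to a connection. Adding a $(1,0)$-form $a$ changes $F^{0,2}(b,b')$ by $a(T(b,b'))$. By (\ref{iso}), exactly one extension has $F^{0,2}=0$.\footnote{Fixing an extension by normalizing its curvature is a familiar device for bracket-generating distributions; see~\cite{EG} for the contact case. For the geometry of curves tangent to a $(3,6)$-distribution such as $T^{0,1}$, see~\cite{IM}.} So in class (S), fibrewise trivial analytic CR bundles on $\Zc_+$ correspond bijectively to complex analytic connections with $F^{0,2}=0=\omega\lrcorner\,F$. The space $Y'$ joins this half to the conjugate one.

\head{Deformations}
Let $X$ be of class (S) or (K) and let $(E,\nabla)$ be an analytic HYM bundle. The group $H^1(N,\Ec')$ classifies extensions $0\to\Ec'\to\Vc\to\Oc'\to0$. Each such $\Vc$ is locally free, and it is $X$-trivial by (\ref{quadric}). The equivalence in the Theorem preserves short exact sequences in both directions, since exactness can be tested pointwise. So these extensions correspond to HYM extensions of the trivial line bundle by $E$.

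Extensions of analytic bundles split analytically~\cite{Grauert}. The connection then takes the form $\left(\begin{smallmatrix}\nabla&a\\0&\diff\end{smallmatrix}\right)$, with off-diagonal curvature $\diff^\nabla a$. A change of splitting adds $\nabla\phi$ to $a$. Therefore, with analytic forms on the right,
\begin{equation}\label{H1}
H^1(N,\Ec')\ \cong\ \frac{\{a\in\Omega^1(X,E)\mid \diff^\nabla a\text{ is primitive of type }(1,1)\}}{\nabla\,\Omega^0(X,E)}\ .
\end{equation}

For an instanton on a compact $X$, each smooth class has a unique coclosed representative. By the symbol computation of Section~2, these representatives are analytic and form a finite-dimensional space. So smooth forms give the same quotient. By the Leibniz rules, the transform of $\End E$ is $\End\Ec'$. Hence $H^1(N,\End\Ec')$ is the complexified space of infinitesimal deformations of the instanton. For example, it vanishes for the canonical connection on $T^{1,0}S^6$, by the rigidity results of Charbonneau and Harland~\cite{CH}.

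\head{Relation with instantons on $\R^7$}
Tian~\cite{Tian} identified instantons on $S^6$ with $G_2$-instantons on $\R^7\setminus\{0\}$ whose connection and curvature have no radial component. The Corollary thus describes all such tangent instantons with an isolated singularity by holomorphic bundles near $N\subset\OG(2,8)$. Our argument uses null geodesics of pure type, and it does not cover $G_2$-instantons which are not conical.

\end{document}
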